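\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}\newcommand{\T}{\mathbb{T}}\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cU}{\mathcal{U}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cS}{\mathcal{S}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\bS}{\mathbf{S}}\newcommand{\bP}{\mathbf{P}}\newcommand{\bg}{\mathbf{g}}
\newcommand{\fm}{\mathfrak{m}}\newcommand{\fp}{\mathfrak{p}}\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{Stability of chimera states beyond the Ott--Antonsen manifold}
\author{Claude}
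\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ring of identical phase oscillators with nonlocal coupling can split into a locked arc and a drifting arc. The stability of these chimera states has been studied within the Ott--Antonsen manifold, which is invariant but, for identical oscillators, not attracting. We prove nonlinear stability in the full Vlasov equation for the model of Abrams and Strogatz. Under a condition on the zeros of a characteristic function, small analytic perturbations converge weakly to a translate of the chimera state, modulo a phase that grows at most logarithmically. The rate is $t^{-1/2}$, and we show that it is sharp. The spectral condition is verified analytically in an open sector of the parameter plane. The proof continues the resolvent across the continuous spectrum, with the position on the ring in the role of the intrinsic frequency. The continuation is obstructed at the fastest oscillator, and the main step is a nonlinear estimate at this point.
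\end{abstract}

\section{Introduction}

The subject of this paper is the ring of identical oscillators
\begin{equation}\label{ring}
\dot\phi_j=\omega-\frac1n\sum_{k=1}^n\bigl(1+A\cos(x_j-x_k)\bigr)\cos(\phi_j-\phi_k-\beta),\qquad x_j=\frac{2\pi j}{n},
\end{equation}
where $0<A\le1$ and $\pi/2-\beta$ is the phase lag. Kuramoto and Battogtokh \cite{KB} discovered that such rings support states in which one arc is locked while the other drifts. Abrams and Strogatz \cite{AS04,AS06} named them chimera states, introduced the kernel in \eqref{ring}, and computed them by a formal expansion for small $A$ and $\beta$. Stability was inferred from simulations. For finite $n$ these states appear to be long transients \cite{WO}, so the stability problem is posed for $n=\infty$.

Analytical work on this problem uses the ansatz of Ott and Antonsen \cite{OA,Laing}, in which every local phase distribution is a Poisson measure. The spectrum of the reduced equation was described in \cite{WOYM,Om13}; see also \cite{Om18}. It has an essential part on the imaginary axis. For identical oscillators, moreover, the Ott--Antonsen manifold is not attracting, because the Watanabe--Strogatz integrals keep solutions away from it \cite{WS,PR}. The review \cite[\S4.4]{PA} discusses the lack of rigorous stability results and notes that the spectral analysis covers only perturbations along this manifold. The Landau damping theorems for the Kuramoto model \cite{Chi,Die,DFG} do not apply, since they need a smooth distribution of intrinsic frequencies. Whether a chimera state is stable for the mean field equation itself has remained open.

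To state the problem, pass to a frame in which the intrinsic frequency is $\Delta$. Let $f(t,d\theta,x)$ be the phase distribution at $x\in\T=\R/2\pi\mathbb Z$. It solves the Vlasov equation
\begin{gather}
\partial_tf+\partial_\theta\bigl\{\bigl(\Delta-\Re(We^{-i\theta})\bigr)f\bigr\}=0,\label{V}\\
W(t,x)=\frac{e^{i\beta}}{2\pi}\int_{\T^2}\bigl(1+A\cos(x-y)\bigr)e^{i\theta}f(t,d\theta,y)\,dy.\label{W}
\end{gather}
Solutions are measures transported along characteristics; see \cite{KM} for well-posedness and the mean field limit. In the variable $z=e^{i\theta}$ the characteristics obey the Riccati equation
\begin{equation}\label{Ric}
\dot z=i\Delta z-\tfrac i2\bigl(W+\widetilde Wz^2\bigr),\qquad \widetilde W(x):=\overline{W(\bar x)},
\end{equation}
whose flow consists of M\"obius maps \cite{MMS}. A chimera state is a steady state $f_*$ of the form
\begin{equation}\label{chim}
\int e^{ij\theta}f_*(d\theta,x)=a(x)^j,\qquad j\ge0,
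\end{equation}
with $|a|=1$ on one arc and $|a|<1$ on the other.

We prove that a spectrally stable chimera state is nonlinearly stable in \eqref{V} (Theorem~\ref{main}), and that spectrally stable chimera states exist for an open set of parameters (Theorem~\ref{example}). For example, one may take a small fraction of the oscillators and give them any phase distribution that is a trigonometric polynomial in $(\theta,x)$. The chimera state then recovers at the rate $t^{-1/2}$, and in general no faster. The results concern analytic perturbations and $n=\infty$. We check the spectral condition only for small $A$ and $\beta/A$ near $2/(3\pi)$.

Our starting point is the method of Chiba and Medvedev \cite{CM}, which builds on \cite{Chi}. They take data analytic in the intrinsic frequency, continue the resolvent through the spectrum on the imaginary axis, and read stability from the zeros of the continued characteristic function. In \eqref{V} all intrinsic frequencies are equal. However, the drift frequency $\nu(x)$ depends on the position, so we move the ring itself into the complex plane. This gains damping everywhere except at the maximum of $\nu$. At that point the linearized feedback removes the first Fourier mode, as in vorticity depletion \cite{BM} and in Schr\"odinger equations without threshold resonance \cite{Mur}. The higher modes are not removed. They force the system at the nonintegrable rate $t^{-1/2}$. We control this forcing in coordinates and in a time variable attached to the fastest oscillator, and treat the two symmetries by modulation in the manner of \cite{Wei}.

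Section~\ref{s2} introduces the deformed ring and the class of perturbations. The linear theory is in Section~\ref{s3} and the nonlinear theorem in Section~\ref{s4}. Section~\ref{s5} constructs chimera states that satisfy its hypotheses.

\section{The complex deformation}\label{s2}

We consider chimera states whose drifting arc is centered at $x=0$.

\begin{assumption}\label{A1}
Let $\Delta>0$ and $W_*=W_0+W_1\cos x$. The real quadratic polynomial $Q(r)=\Delta^2-|W_0+W_1r|^2$ satisfies $Q(-1)<0<Q(1)$ and $Q'>0$ on $[-1,1]$. With
\[
\nu=\sqrt{Q(\cos x)},\qquad a=\frac{W_*}{\Delta+\nu},
\]
and the root taken in the closed first quadrant, the measure \eqref{chim} generates the field $W_*$ through \eqref{W}.
\end{assumption}

This is the self-consistency problem of \cite{KB,AS04}. The oscillator at $x$ has mean frequency $\Re\nu(x)$, with maximum $\nu_0=\nu(0)$. Since $Q'\neq0$, the field $W_*$ has no real zeros. Put
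\[
\Gamma=\{s-i\sigma\sin s:\ |s|\le\pi\},\qquad \cD=\{s-i\sigma'\sin s:\ |s|\le\pi,\ 0\le\sigma'\le\sigma\},
\]
as subsets of $\mathbb C/2\pi\mathbb Z$. Fix $\sigma>0$ such that $Q'(\Re\cos x)>0$ and $W_*\widetilde W_*\ne0$ on $\cD$; every small $\sigma$ will do. A point of $\Gamma$ is denoted by $y$ and its parameter by $s$, and $\av{\Phi}=\frac1{2\pi}\int_\Gamma\Phi\,dy$.

On $\cD$ we have $\Im Q(\cos x)=Q'(\Re\cos x)\sin s\,\sinh(\sigma'\sin s)\ge0$. Hence $\nu$ and $a$ extend to functions continuous on $\cD$ and holomorphic inside. On $\Gamma$ the function $\kappa=i\nu$ does not vanish and satisfies
\begin{equation}\label{kappa}
\Re\kappa\le-cs^2,\qquad|\kappa-i\nu_0|\le Cs^2 .
\end{equation}
For $W=W_*$, equation \eqref{Ric} has the fixed points $a$ and $a^*=(\Delta+\nu)/\widetilde W_*$, and its flow multiplies $(z-a)/(a^*-z)$ by $e^{\kappa t}$. The functions $a,a^*,\kappa$ are even. They are bounded and holomorphic in $\cU=\{\operatorname{dist}(x,\Gamma)<d\}$, and $a\neq a^*$ there, if $d$ is small. Fix such a $d$ and a number $0<q<1$.

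\begin{definition}\label{adm}
A family of probability measures $f_0(d\theta,x)$ is admissible of size $\eps$ if there are a finite measure space $\Xi$ and bounded measurable functions $w,\fm$ on $(\cD\cup\cU)\times\Xi$, continuous in $x$ and holomorphic in $\operatorname{int}\cD\cup\cU$, such that
\begin{enumerate}
\item for real $x$, $|w|\le1$ and $\int e^{ij\theta}f_0(d\theta,x)=\int_\Xi w^j\fm\,d\xi$ for all $j\ge0$;
\item on $\cU$, $|w-a|\le q|w-a^*|$, $\int_\Xi|\fm|\,d\xi\le2$, and $\int_\Xi|\fm||w-a|\,d\xi\le\eps$.
\end{enumerate}
\end{definition}

The Ott--Antonsen manifold corresponds to a one-point $\Xi$. Below, $z(t,x,\xi)$ is the solution of \eqref{Ric} on the Riemann sphere with initial value $w(x,\xi)$. For real $x$ the flow is holomorphic on the closed unit disc, so condition 1 holds at time $t$ with $z$ in place of $w$. The next lemma covers the example from the Introduction.

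\begin{lemma}\label{trig}
Let $\phi(\theta,x)$ be a trigonometric polynomial which is a probability density in $\theta$, and let $f_0=(1-\eps)f_*+\eps\phi$. For suitable $t_0,d,q$ and all small $\eps$, $f(t_0)$ is admissible of size $O(\eps)$.
\end{lemma}
\begin{proof}
Let $\phi_j(x)=\int e^{ij\theta}\phi\,d\theta$. Condition 1 holds if $\Xi$ consists of an atom with $w=a$, $\fm=1-\eps$, and a circle with $w=Re^{i\xi}$, $\fm=\frac\eps{2\pi}\sum_{j\ge0}\phi_jw^{-j}$, where $0<R<1$. Take $t_0>0$ so small that $z$ stays bounded on $[0,t_0]$. By Gronwall's inequality, $W-W_*=O(\eps)$ on this interval. At time $t_0$, therefore, $z=a+O(\eps)$ for the atom, and
\[
|z-a|/|z-a^*|=|e^{\kappa t_0}a/a^*|+O(R+\eps)
\]
for the other labels. On $\Gamma$ we have $|a/a^*|=|\Delta-\nu|/|\Delta+\nu|\le1$, with strict inequality at $s=0$, while $|e^{\kappa t_0}|<1$ for $s\ne0$. So condition 2 holds when $R$ and $d$ are small.
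\end{proof}

\begin{lemma}\label{shift}
Let $f_0$ be admissible and let $Y\in(-d,d)$. Suppose $z$ is bounded on $[0,t]\times(\Gamma+Y)\times\Xi$. Then, for every $j\geq0$ and every trigonometric polynomial $\chi$,
\[
\int_{\T^2}\chi(x)e^{ij\theta}f(t,d\theta,x)\,dx=\int_{\Gamma+Y}\chi(x)\int_\Xi z^j\fm\,d\xi\,dx .
\]
\end{lemma}
\begin{proof}
Write $z=U/V$, where $\dot U=i\Delta U-\frac i2WV$, $\dot V=\frac i2\widetilde WU$, and $(U,V)=(w,1)$ initially. These functions are continuous on $\cD+Y\subset\cD\cup\cU$, holomorphic inside, and have no common zeros. During $[0,t]$, $z$ is finite on $\T$ and on $\Gamma+Y$, so $V\ne0$ on the boundaries of the two lobes of $\cD+Y$. Since $V=1$ initially, the argument principle shows that $V$ has no zeros in the lobes. Now apply Cauchy's theorem.
\end{proof}

\section{The spectral analysis}\label{s3}

\subsection{The setting}

We identify $h\in\R^6$ with the field
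\[
H=(h_1+ih_2)+(h_3+ih_4)\cos y+(h_5+ih_6)\sin y .
\]
Write $h=h^e+h^o$, where $h^o$ consists of the last two components. A function $u\in C(\Gamma)$ generates the field
\[
\ell u=2\Re\av{\bg u},\qquad \bg=\tfrac12e^{i\beta}(1,-i,A\cos y,-iA\cos y,A\sin y,-iA\sin y).
\]
Define $\eta(y)\in\mathbb C^6$ by $\eta\cdot h=-\frac i2(H+a^2\widetilde H)$. Linearizing \eqref{Ric} at $a$, with the field $\ell u$, gives the bounded real-linear operator
\[
\bS u=\kappa u+\eta\cdot\ell u\qquad\text{on }C(\Gamma).
\]
It preserves parity in $y$. By rotation and translation symmetry, $\bS(ia)=\bS a'=0$. The vectors $\ell(ia)$ and $\ell(a')$ represent the nonzero fields $iW_*$ and $W_*'$.

Throughout, $[t]=1+t$, $k(t)=[t]^{-3/2}$, and $*$ denotes convolution on $[0,t]$.

\subsection{The eigenvalue equation}

The Laplace transform of $t\mapsto\ell(e^{\kappa t}u)$ is
\[
\cS_\lambda[u]=\av{\frac{\bg u}{\lambda-\kappa}}+\overline{\av{\frac{\bg u}{\bar\lambda-\kappa}}} .
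\]
Let $\cM(\lambda)$ be the matrix with columns $\cS_\lambda[\eta_1],\dots,\cS_\lambda[\eta_6]$, and set
\[
D=\det(I-\cM),\qquad\cR=(I-\cM)^{-1}.
\]
The matrix $\cM$ has an even $4\times4$ block and an odd $2\times2$ block. For $\Re\lambda>0$ the integrals may be taken over $\T$. Taking them over $\Gamma$ continues $\cM$ across the imaginary axis, except at $\pm i\nu_0$. If $\bS u=0$, then $\eta\cdot\ell u=-\kappa u$, and so
\begin{equation}\label{sym}
(I-\cM(\lambda))\,\ell u=\lambda\,\cS_\lambda[u].
\end{equation}
Thus both blocks of $I-\cM(0)$ are singular.

\begin{lemma}\label{thr}
Let $\Phi$ be holomorphic near $\Gamma$ and let $\mu=(\lambda-i\nu_0)^{1/2}$. Then $\av{\Phi/(\lambda-\kappa)}$ extends to a meromorphic function of $\mu$ near $0$, with polar part $c_*\Phi(0)/\mu$, where $c_*\ne0$. The extension depends continuously on $\Phi$ and $\kappa$.
\end{lemma}
\begin{proof}
Near $y=0$ write $\kappa=i\nu_0-\upsilon^2$, where $\upsilon(y)$ is biholomorphic. By \eqref{kappa}, an arc of $\Gamma$ is mapped into $|\arg(\pm\upsilon)|<\pi/4$. For $\mu>0$ it separates the poles $\pm i\mu$ of $(\mu^2+\upsilon^2)^{-1}$. Push the arc past $i\mu$ to a fixed circular arc. The residue is $\mu^{-1}$ times a holomorphic function of $\mu$, with value $c_*\Phi(0)$ at $0$. The remaining integrals are holomorphic in $\mu^2$.
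\end{proof}

The polar part of $\cM$ is therefore $c_*\mu^{-1}\bg(0)\eta(0)^T$. It has rank one, so every minor of $I-\cM$ has at most a simple pole at $\mu=0$.

\begin{assumption}[spectral stability]\label{A2}
The only zero of $D$ in $\{\Re\lambda\ge0\}\setminus\{\pm i\nu_0\}$ is $\lambda=0$, and it has order two. At $\mu=0$, $D$ has a pole.
\end{assumption}

The last condition excludes a resonance at the edge of the continuous spectrum. Note that $D$ involves only the linearization within the Ott--Antonsen manifold, which was studied in \cite{Om13}. Assumption~\ref{A2} is in force in the rest of this section and in Section~\ref{s4}.

\subsection{The resolvent and the projector}

The determinant of each block of $I-\cM$ has a simple zero at $0$. Let $J^e,J^o$ be real left null vectors of the two blocks at $\lambda=0$. By \eqref{sym}, $\cM'(0)\ell u=\ell(u/\kappa)$ for $u=ia$ and $u=a'$. Since the zeros are simple, we can normalize $J^e\ell(ia/\kappa)=J^o\ell(a'/\kappa)=1$. Put $J=(J^e,J^o)$ and
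\[
\bP u=\bigl(J^e\ell(u/\kappa)\bigr)\,ia+\bigl(J^o\ell(u/\kappa)\bigr)\,a' .
\]
This is a projection and $\bS\bP=0$. Also $\bP\bS=0$, because $\ell(\bS u/\kappa)=(I-\cM(0))\ell u$.

\begin{lemma}\label{lin}
For a continuous $h:[0,T]\to\R^6$ let
\[
v(t)=\int_0^te^{\kappa(t-t')}\eta\cdot h(t')\,dt',\qquad F=h-\ell v .
\]
Then, with $C$ independent of $T$,
\begin{align*}
|h(t)|&\le C\bigl(\|\bP v(t)\|+|F(t)|+(k*|F|)(t)\bigr),\\
|v(t,y)|&\le C\|\bP v(t)\|+C\int_0^t\frac{|F(t')|\,dt'}{[t-t']^{1/2}\,(1+s^2(t-t'))}.
\end{align*}
\end{lemma}
\begin{proof}
We have $\dot v=\bS v+\eta\cdot F$ and $v(0)=0$. By Duhamel's formula it is enough to show that, for a unit vector $e\in\R^6$, the function $U(t)=(e^{t\bS}-\bP)(\eta\cdot e)$ satisfies
\begin{equation}\label{U}
|\ell U(t)|\le C[t]^{-3/2},\qquad|U(t,y)|\le C[t]^{-1/2}(1+s^2t)^{-1}.
\end{equation}
We may take $t\ge1$. The Laplace transforms of $e^{t\bS}(\eta\cdot e)$ and of its field are $\eta\cdot\cR e/(\lambda-\kappa)$ and $(\cR-I)e$. By Cramer's rule and Assumption~\ref{A2}, $\cR$ is holomorphic in $\mu$ at $\mu=0$. The polar part of the identity $(I-\cM)\cR=I$ gives $\eta(0)^T\cR=0$ there. Hence
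\begin{equation}\label{depl}
\eta(y)\cdot\cR(\lambda)e=O(|\mu|+|s|).
\end{equation}

Move the inversion contour to
\[
\Sigma=\{\Re\lambda=-c_1\bigl||\Im\lambda|-\nu_0\bigr|\}.
\]
If $c_1>0$ is small, the only pole crossed is $\lambda=0$, and \eqref{kappa} gives $|\lambda-\kappa|\ge c(|\mu|^2+s^2)$ on $\Sigma$. The pole is simple, and its residue lies in the span of $ia$ and $a'$. By \eqref{depl}, the first transform is $O(|\lambda-i\nu_0|^{-1/2})$ near $i\nu_0$ and bounded elsewhere on $\Sigma$. Its integral is therefore $O(t^{-1/2})$, uniformly in $y$. As $\bP e^{t\bS}=\bP$, the residue must be $\bP(\eta\cdot e)$. So $|U|\le Ct^{-1/2}$.

For the second transform, subtract on each half of $\Sigma$ its value at the corner $\pm i\nu_0$. The constant contributes an exponentially small term. The remainder is $O(|\lambda\mp i\nu_0|^{1/2})$ and contributes $O(t^{-3/2})$. This is the first bound in \eqref{U}. The second follows from
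\[
U(t)=e^{\kappa t/2}U(t/2)+\int_{t/2}^te^{\kappa(t-t')}\eta\cdot\ell U(t')\,dt' .\qedhere
\]
\end{proof}

\section{Nonlinear stability}\label{s4}

\subsection{Assumptions and the main result}

To measure the departure from the Ott--Antonsen manifold at the fastest oscillator, put
\[
m_2=\int\Bigl(\frac{e^{i\theta}-a(0)}{1-\overline{a(0)}e^{i\theta}}\Bigr)^2f_0(d\theta,0).
\]

\begin{theorem}\label{main}
Suppose that Assumptions~\ref{A1} and~\ref{A2} hold. There are $\eps_0,C>0$ with the following property. If $f_0$ is admissible of size $\eps\le\eps_0$, then there exist $X_\infty\in\R$ and $\psi\in C^1[0,\infty)$, with
\[
|X_\infty|+|\psi(0)|\le C\eps,\qquad|\dot\psi(t)|\le\frac{C\eps^2}{1+t},
\]
such that the solution of \eqref{V} has the following properties.
\begin{enumerate}
\item For all $t\ge0$,
\begin{equation}\label{rate}
\sup_{x\in\T}\bigl|W(t,x)-e^{i\psi(t)}W_*(x-X_\infty)\bigr|\le\frac{C\eps}{\sqrt{1+t}} .
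\end{equation}
\item After rotation by $-\psi(t)$ and translation by $-X_\infty$, $f(t)$ converges weakly to $f_*$. The rate is $O(t^{-1/2})$ on each trigonometric polynomial. Every oscillator at $x$ has mean frequency $\Re\nu(x-X_\infty)$.
\item If $|m_2|>C\eps^2$, the rate is sharp: the left side of \eqref{rate} is not $o(t^{-1/2})$ for any choice of $X_\infty$ and of $\psi$ with $\dot\psi=O(1/t)$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{trig}, the theorem applies to $f_0=(1-\eps)f_*+\eps\phi$. For uniform $\phi$ we have $m_2=\eps a(0)^2\neq0$, and $|m_2|$ changes by $O(\eps^2)$ up to time $t_0$. So part 3 applies as well. We do not know whether the logarithmic growth allowed for $\psi$ actually occurs.

\subsection{The modulation equations}

Let $\varrho=|a(0)|\in(0,1)$ and $b=\varrho(a^*-a)$. Given a phase $\psi$ and a position $Y$, define $\zeta(t,y,\xi)$ and $h(t)$ by
\[
e^{-i\psi}z(t,Y+y,\xi)=a+\frac{b\zeta}{1+\varrho\zeta},\qquad e^{-i\psi}W(t,Y+y)=W_*(y)+H(t,y).
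\]
Since $a^*(0)=1/\overline{a(0)}$, this change of variable preserves the unit circle at $y=0$. Write $\E(\cdot)=\int_\Xi(\cdot)\,\fm(Y+y,\xi)\,d\xi$; by analytic continuation, $\E1=1$. If $|\psi|+|Y|=O(\eps)$, the initial value $\zeta_0$ satisfies
\begin{equation}\label{data}
|\varrho\zeta_0|\le q+C\eps,\qquad\int_\Xi|\fm||\zeta_0|\,d\xi\le C\eps .
\end{equation}
As long as $\sup|\varrho\zeta|<1$, Lemma~\ref{shift} gives
\begin{equation}\label{field}
h=\ell\Bigl(\E\frac{b\zeta}{1+\varrho\zeta}\Bigr).
\end{equation}
We will choose the phase and the position by means of the functional
\[
\Pi(t,\psi,Y)=J\ell(\E\fp)\in\R^2,\qquad\fp=\frac b{\varrho\kappa}\log(1+\varrho\zeta).
\]
Call $\chi(y,\zeta)$ an \emph{observable} if it is holomorphic on $\cU\times\{|\varrho\zeta|<1\}$ and $\chi(y,0)=0$. Call it odd if it is odd in $y$.

\begin{lemma}\label{dPi}
There are fixed $\mathbb C^2$-valued observables such that
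\begin{gather*}
\partial_\psi\Pi=(-1,0)+\Re\av{\E\chi^\psi},\qquad\partial_Y\Pi=(0,1)+\Re\av{\E\chi^Y},\\
\partial_t\Pi=\sum_{j=1}^6h_j\Re\av{\E\chi^j}.
\end{gather*}
The second components of $\chi^\psi,\chi^1,\dots,\chi^4$ are odd.
\end{lemma}
\begin{proof}
Regard $\fp$ as a function of $y$ and of the rotated variable $z$. At $z=a$ we have $\fp=0$, $\partial_z\fp=1/\kappa$ and $\partial_y\fp=-a'/\kappa$. The first formula follows from $\partial_\psi\fp=-iz\,\partial_z\fp$. The derivative in $Y$ acts on $z$ and $\fm$ as a derivative in $y$. Integrating by parts on the closed curve $\Gamma$ moves it onto $\bg\fp$, which gives the second formula.

The unperturbed vector field acts on $\fp$ as $\kappa\zeta\,\partial_\zeta\fp=z-a$. So, by \eqref{field},
\[
\partial_t\Pi=Jh-J\ell\bigl(\E\,\tfrac i2(H+\widetilde Hz^2)\,\partial_z\fp\bigr).
\]
At $z=a$ the right side equals $J(I-\cM(0))h=0$. This gives the third formula. The claim about parity holds because $J^o\bg$ is odd, while $\fp$ and the fields with $h^o=0$ are even.
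\end{proof}

Suppose that $\psi,X\in C^1[0,T]$ satisfy $|\psi(0)|+|X(0)|\le C\eps$ and
\begin{equation}\label{B1}
\Pi(t,\psi(t),X(t))=0,\qquad|\dot\psi|\le\eps[t]^{-1},\qquad|\dot X|\le\eps[t]^{-3/2}.
\end{equation}
We use the moving phase $\psi(t)$, but a position $Y$ which is constant in time. The permitted positions are given by
\[
\cT=\{(t,Y):\ 0\le t\le T,\ |Y-X(t)|\le2\eps[t]^{-1/2}\}.
\]
By \eqref{B1}, if $(t,Y)\in\cT$, then $(t',Y)\in\cT$ for all $t'\le t$. Let $u(t,y)$ solve the same Riccati equation as $\zeta$, with $u(0,y)=0$. The second bootstrap hypothesis is
\begin{equation}\label{B2}
|h|\le\frac{K\eps}{[t]^{1/2}},\qquad|u|\le\frac{K\eps}{1+|s|[t]^{1/2}}\qquad\text{for }(t,Y)\in\cT .
\end{equation}

\begin{lemma}\label{key}
Let $K$ be large and then $\eps$ small, independently of $T$. Under \eqref{B1} and \eqref{B2} the following hold.
\begin{enumerate}
\item On $\cT$, $|\varrho\zeta|\le(1+q)/2$, and \eqref{B2} holds with $K/2$ in place of $K$.
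\item On $\cT$, $|\av{\E\chi}|\le C_\chi\eps[t]^{-1/2}$ for every observable $\chi$.
\item For $Y=X(t)$, $|h^o(t)|\le C\eps[t]^{-1}$, and $|\av{\E\chi}|\le C_\chi\eps[t]^{-1}$ for every odd observable $\chi$.
\end{enumerate}
\end{lemma}

The lemma is proved in the next subsection. We first deduce the stability statement from it.

\begin{proof}[Proof of Theorem~\ref{main}, parts 1 and 2]
We have $\Pi(0,0,0)=O(\eps)$. By Lemma~\ref{dPi}, the Jacobian of $\Pi(0,\cdot,\cdot)$ is $\operatorname{diag}(-1,1)+O(\eps+|\psi|+|Y|)$. So $\Pi(0,\cdot,\cdot)$ has a zero of size $O(\eps)$, which the implicit function theorem continues to a curve $(\psi(t),X(t))$. At $t=0$ we have $u=0$, $h=O(\eps)$ and, by Lemma~\ref{dPi}, $\dot\psi,\dot X=O(\eps^2)$. Thus \eqref{B1} and \eqref{B2} hold for small $T$.

While they hold, differentiate $\Pi=0$ and apply Lemmas~\ref{dPi} and~\ref{key}:
\begin{align*}
(1+O(\eps))\dot\psi+O(\eps)\dot X&=O(\eps^2[t]^{-1}),\\
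(1+O(\eps))\dot X+O(\eps[t]^{-1})\dot\psi&=O(\eps^2[t]^{-3/2}).
\end{align*}
In the second line, each term of $\partial_t\Pi$ contains either $h^o$ or an odd observable. It follows that $\dot\psi=O(\eps^2[t]^{-1})$ and $\dot X=O(\eps^2[t]^{-3/2})$. All the inequalities in \eqref{B1} and \eqref{B2} are thereby improved, and the Jacobian stays invertible. By continuity they hold for all time.

Hence $X(t)$ has a limit $X_\infty$, and $(t,X_\infty)\in\cT$ for every $t$. Now \eqref{rate} is the bound on $h$. For weak convergence, apply Lemmas~\ref{shift} and~\ref{key} to the observables $e^{ily}(z^j-a^j)$. Finally, $\theta-\psi$ solves the steady phase equation up to a term that tends to zero. The rotation number of the steady equation is continuous in $\Delta$, so the comparison principle gives the mean frequencies.
\end{proof}

\subsection{Proof of Lemma~\ref{key}}

Put $\delta=K\eps$, with $K\ge1$, and assume $\delta^2\le\eps$. The constants below do not depend on $K$. We fix $Y$ and work on the time interval where $(t,Y)\in\cT$.

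\medskip\noindent\textbf{Step 1: coordinates attached to the fastest oscillator.}
The equation for $\zeta$ is
\[
\dot\zeta=V_y(\zeta):=r_0+(\kappa+r_1)\zeta+r_2\zeta^2,\qquad b\,r_0=\eta\cdot h-i\dot\psi a .
\]
The $r_j$ are real-linear in $(h,\dot\psi)$, with coefficients holomorphic in $y$. Let $r=|h|+|\dot\psi|\le2\delta[t]^{-1/2}$. Then
\[
r_j=O(r),\qquad r_j(y)-r_j(0)=O(|s|r),\qquad r_j(y)-r_j(-y)=O(|s||h^o|).
\]
The terms with $r_1$ and $r_2$ are not integrable in time. We remove them exactly at $y=0$. There the flow preserves the unit circle, so $r_2=-\bar r_0$ and $\Re r_1=0$. Put
\[
u_0=u(t,0),\qquad p=1-|u_0|^2,\qquad\nu_1=\nu_0+\Im(r_1+2r_2u_0)\big|_{y=0},
\]
and
\[
\hat\zeta=\frac{p\zeta}{1-\bar u_0\zeta}=u_0+\frac{\zeta-u_0}{1-\bar u_0\zeta}.
\]
Direct differentiation shows that $\dot u_0=i\nu_1u_0+p\,r_0(0)$. It also shows that, if $\zeta$ followed $V_0$, the last quotient would rotate with angular velocity $\nu_1$. Writing $V_y-V_0=e_0+e_1\zeta+e_2\zeta^2$, we obtain
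\[
\partial_t\hat\zeta=p\,r_0+(i\nu_1+e_1+2\bar u_0e_0)\,\hat\zeta+p^{-1}(e_2+\bar u_0e_1+\bar u_0^2e_0)\,\hat\zeta^2 .
\]
Here $e_0$, $e_2$ and $e_1-(\kappa-i\nu_0)$ are $O(|s|r)$. Introduce the time $\tau=\nu_0^{-1}\int_0^t\nu_1\,dt'$. Since $d\tau/dt=1+O(r)$, time differences in $t$ and $\tau$ are comparable. In this time,
\begin{equation}\label{hat}
\partial_\tau\hat\zeta=\frac{p\nu_0}{\nu_1}\,r_0+(\kappa+\gamma_1)\hat\zeta+\gamma_2\hat\zeta^2,
\end{equation}
where
\[
\gamma_1=O(|s|r),\qquad\gamma_2=O(|s|r+\delta s^2),\qquad\gamma_j(y)-\gamma_j(-y)=O(|s||h^o|).
\]
The image $\hat u$ of $u$ also solves \eqref{hat}, and $|\hat u|$ is comparable to $|u|$.

\medskip\noindent\textbf{Step 2: contraction.}
If $\gamma=O(|s|r+\delta s^2)$, then
\[
\int_{\tau'}^\tau|\gamma|\le C\delta\bigl(|s|\sqrt{\tau-\tau'}+s^2(\tau-\tau')\bigr)\le C\delta\bigl(1+s^2(\tau-\tau')\bigr).
\]
By \eqref{kappa}, with a smaller $c$,
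\begin{equation}\label{prop}
\Bigl|\exp\int_{\tau'}^\tau(\kappa+\gamma)-e^{\kappa(\tau-\tau')}\Bigr|\le C\delta\,e^{-cs^2(\tau-\tau')}.
\end{equation}
Solving the Bernoulli equation for the difference of two solutions of \eqref{hat} gives
\begin{equation}\label{diff}
\hat\zeta-\hat u=\frac{E\zeta_0}{1-G\zeta_0},\qquad E=\exp\int_0^\tau(\kappa+\gamma_1+2\gamma_2\hat u),\qquad G=\int_0^\tau\gamma_2E .
\end{equation}
By \eqref{prop}, $|E|\le(1+C\delta)e^{-cs^2\tau}$. Therefore
\[
|G|\le C\delta\int_0^\infty\bigl(|s|\tau^{-1/2}+s^2\bigr)e^{-cs^2\tau}\,d\tau\le C\delta .
\]
Together with \eqref{data}, this proves $|\varrho\zeta|\le q+C\delta\le(1+q)/2$. In particular, \eqref{field} is valid on $\cT$. It also proves that, for every observable,
\begin{equation}\label{obs}
\E\chi(y,\zeta)=\chi(y,u)+O\bigl(\eps e^{-cs^2t}\bigr).
\end{equation}
If $\chi$ is odd, the error has an additional factor $|s|$.

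\medskip\noindent\textbf{Step 3: the amplitude.}
Since $|a(0)|<1$, there is a vector $h_\star$, supported in the first two components, with $\eta(0)\cdot h_\star=-ia(0)$. Define
\[
\tilde h=\frac{p\nu_0}{\nu_1}\,(h+\dot\psi\,h_\star),\qquad v(\tau)=\int_0^\tau e^{\kappa(\tau-\tau')}\eta\cdot\tilde h\,d\tau' .
\]
Then $\tilde h=h+O(\eps[t]^{-1/2})$. By \eqref{hat}, \eqref{B1} and \eqref{B2},
\begin{align*}
|(\partial_\tau-\kappa)(b\hat u-v)|&\le C\bigl(|s||\dot\psi|+|s|r|u|+s^2|u|^2\bigr)\\
&\le C\eps\min\bigl(|s|[t]^{-1/2},[t]^{-1}\bigr).
\end{align*}
Integrate separately over $[0,\tau/2]$ and $[\tau/2,\tau]$ to get
\begin{equation}\label{cmp}
|b\hat u-v|\le C\eps\,(1+s^2[t])^{-1}.
\end{equation}
We also have $pu=\hat u+O(|u|^2)$ and $\int|u|^2ds\le C\delta^2[t]^{-1/2}$. Let $\chi_1=\partial_\zeta\chi(y,0)$. Then \eqref{obs} and \eqref{cmp} give
\begin{equation}\label{obs2}
p\av{\E\chi}=\av{\chi_1v/b}+O(\eps[t]^{-1/2}).
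\end{equation}
Applied to \eqref{field} and to $\Pi$, this yields
\[
\ell v=ph+O(\eps[t]^{-1/2}),\qquad J\ell(v/\kappa)=p\,\Pi(t,\psi(t),Y)+O(\eps[t]^{-1/2}).
\]
By Lemma~\ref{dPi}, $\partial_Y\Pi$ is bounded on $\cT$. Hence $|\Pi(t,\psi(t),Y)|\le C|Y-X(t)|\le C\eps[t]^{-1/2}$. So both $\tilde h-\ell v$ and $\bP v$ are $O(\eps[t]^{-1/2})$, and Lemma~\ref{lin} gives
\[
|\tilde h|\le C\eps[t]^{-1/2},\qquad|v|\le C\eps\bigl(1+|s|[t]^{1/2}\bigr)^{-1}.
\]
By \eqref{cmp}, $h$ and $u$ satisfy the same bounds. As $C$ does not depend on $K$, part 1 follows.

For part 2, write $\chi_1/b=\text{const}+O(|s|)$ in \eqref{obs2}. Both $|\av v|\le|\ell v|$ and $\int|s||v|\,ds$ are $O(\eps[t]^{-1/2})$.

\medskip\noindent\textbf{Step 4: the odd part.}
A superscript $o$ on a function of $y$ denotes its odd part. Subtract the equations \eqref{hat} for $\hat u$ at $y$ and at $-y$:
\[
\partial_\tau(b\hat u^o)=(\kappa+\gamma)\,b\hat u^o+\eta\cdot\tilde h^o+O(\delta|s||h^o|),\qquad\gamma=\gamma_1+\gamma_2\bigl(\hat u(y)+\hat u(-y)\bigr).
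\]
Here $\tilde h^o=(1+O(\delta))h^o$ and $\eta\cdot\tilde h^o=O(|s||h^o|)$. Use \eqref{prop} and $\int s^2e^{-cs^2t}ds\le Ck(t)$ to obtain
\begin{equation}\label{odd1}
\int|s||v^o|\,ds\le C\,k*|h^o|,\qquad\int|s||b\hat u^o-v^o|\,ds\le C\delta\,k*|h^o| .
\end{equation}
For odd $\chi$,
\[
\av{\chi(y,u)}=\tfrac12\av{\chi(y,u(y))-\chi(y,u(-y))}=\av{\chi_1\hat u^o}+O\Bigl(\delta\int|s||\hat u^o|\,ds\Bigr).
\]
Therefore \eqref{obs} and \eqref{odd1} give
\begin{equation}\label{odd2}
\av{\E\chi}=\av{\chi_1v^o/b}+O\bigl(\eps[t]^{-1}+\delta\,k*|h^o|\bigr).
\end{equation}

Now fix $t_1\le T$ and take $Y=X(t_1)$. Applied to \eqref{field}, formula \eqref{odd2} gives
\[
|\tilde h^o-\ell v^o|\le C\bigl(\eps[t]^{-1}+\delta|h^o|+\delta\,k*|h^o|\bigr)\qquad\text{on }[0,t_1].
\]
Since $\Pi=0$ at $t_1$, the same bound holds for $\|\bP v^o\|$ at that time. Apply Lemma~\ref{lin} to $\tilde h^o$. Using $k*k\le Ck$ and $k*[\,\cdot\,]^{-1}\le C[\,\cdot\,]^{-1}$, we find
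\begin{equation}\label{odd3}
|h^o(t_1)|\le C\eps[t_1]^{-1}+C\delta\,(k*|h^o|)(t_1).
\end{equation}

Let $N$ be the supremum of $[t]\,|h^o(t)|$ over $t\le T$, where for each $t$ the vector $h^o(t)$ is computed with $Y=X(t)$. It is finite. For the fixed position $Y=X(t_1)$ and $t\le t_1$,
\[
|h^o(t)|\le\frac N{[t]}+C|X(t)-X(t_1)|\le\frac N{[t]}+C\eps\bigl([t]^{-1/2}-[t_1]^{-1/2}\bigr).
\]
The last bracket is at most $[t]^{-1/2}$, and it is at most $C(t_1-t)[t_1]^{-3/2}$ when $t\ge t_1/2$. Hence
\[
(k*|h^o|)(t_1)\le C(N+\eps)[t_1]^{-1}.
\]
Now \eqref{odd3} gives $N\le C\eps+C\delta N$, so $N\le C\eps$. With \eqref{odd1} and \eqref{odd2}, this proves part 3.\qed

\subsection{Sharpness of the rate}

\begin{proof}[Proof of Theorem~\ref{main}, part 3]
Take $Y=X_\infty$. Now $K$ is fixed, so $\delta=O(\eps)$, and we know that $\dot\psi=O(\eps^2[t]^{-1})$. Step 3 therefore gives $\tilde h=h+O(\eps^2[t]^{-1/2})$, and it gives \eqref{cmp} with $\eps^2$ in place of $\eps$. Use \eqref{prop} and \eqref{diff} to evaluate the error in \eqref{obs} for the observable in \eqref{field}. The result is
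\begin{equation}\label{forcing}
\tilde h-\ell v=\sum_{j\ge1}(-\varrho)^{j-1}\,\ell\bigl(b\,e^{j\kappa\tau}\,\E\zeta_0^j\bigr)+O(\eps^2[t]^{-1/2}).
\end{equation}
The series converges geometrically, by \eqref{data}. Apply to \eqref{forcing} the average
\[
\mathcal A_T\Phi=T^{-1/2}\int_T^{2T}e^{-2i\nu_0\tau}\Phi\,d\tau .
\]
On $\Gamma$, the functions $j\bar\kappa-2i\nu_0$ for $j\geq1$, and $j\kappa-2i\nu_0$ for $j\ne2$, are uniformly bounded away from zero. The corresponding terms tend to $0$ as $T\to\infty$. By Laplace's method, the remaining term tends to a fixed nonzero multiple of $\bg(0)\,\E\zeta_0^2|_{y=0}$. Since $\psi(0)$ and $Y$ are $O(\eps)$, condition 2 of Definition~\ref{adm} and Cauchy's estimate give $|\E\zeta_0^2|=|m_2|+O(\eps^2)$ at $y=0$.

On the left side, integrate $\partial_\tau v=\kappa v+\eta\cdot\tilde h$ by parts against $e^{\pm2i\nu_0\tau}$. Since $v$ is bounded, $|\mathcal A_T\ell v|\le C|\mathcal A_T\tilde h|+o(1)$. Altogether,
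\begin{equation}\label{lower}
\liminf_{T\to\infty}|\mathcal A_Th|\ge c|m_2|-C\eps^2 .
\end{equation}

Suppose that another pair $(X',\psi')$, with $\dot\psi'=O(1/t)$, makes the left side of \eqref{rate} $o(t^{-1/2})$. Then $X'=X_\infty$ in $\T$, because $|W_*|$ has a unique minimum. So
\[
H=(e^{i(\psi'-\psi)}-1)W_*+o(t^{-1/2}).
\]
The first term has derivative $O(1/t)$, and an integration by parts gives $\mathcal A_Th\to0$. This contradicts \eqref{lower} when $|m_2|/\eps^2$ is large enough.
\end{proof}

\section{Examples}\label{s5}

We now verify the hypotheses of Theorem~\ref{main} for chimera states in which about half of the ring is locked.

\begin{theorem}\label{example}
There is $\delta_0>0$ such that, whenever
\[
0<A<\delta_0,\qquad\Bigl|\frac\beta A-\frac2{3\pi}\Bigr|<\delta_0,
\]
equation \eqref{V} has, for a suitable $\Delta$, a chimera state satisfying Assumptions~\ref{A1} and~\ref{A2}.
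\end{theorem}

In this section $\sigma=1$, $c=\cos y$, and $\delta$ is a new small parameter. On $(0,1)$ put
\[
d\varpi=\frac{dc}{\pi\sqrt{1-c^2}},\qquad B_j=\int_0^1c^{j-1/2}\,d\varpi .
\]
Evaluating the beta integrals gives $B_2=B_0/3$ and $B_0B_1=1/\pi$. Moreover, $B_0$ is the mean of $(1+c)^{-1/2}$ for the arcsine law on $(0,1)$, so $B_0^2\ge2/3$ by Jensen's inequality. Hence
\begin{equation}\label{num}
B_0B_2-B_1^2\ge\frac29-\frac3{2\pi^2}>\frac1{4\pi^2}.
\end{equation}

\subsection{Existence}

We use the scaling of \cite{AS04}. For real $(\delta,m,\vartheta)$ near $(0,0,-1)$, let
\[
W_*=W_0\bigl(1-\tfrac{\delta^2}2(1+i\vartheta)c\bigr),\qquad\Delta=W_0\sqrt{1+\delta^2m},\qquad W_0>0 .
\]
Then $\nu=\delta W_0n$, where
\[
n=\bigl(m+c-\tfrac{\delta^2}4(1+\vartheta^2)c^2\bigr)^{1/2}.
\]
The function $a=1-\delta n+O(\delta^2)$ does not depend on $W_0$. Since $c\ne0$ on $\Gamma$, both $n$ and $a$ are analytic in the parameters, uniformly near $\Gamma$. The self-consistency equations are
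\[
W_0e^{-i\beta}=\av a,\qquad\frac A\delta=-\frac{\delta(1+i\vartheta)\av a}{2\av{ac}}=\frac{1+i\vartheta}{2\av{nc}}+O(\delta).
\]
The first defines $W_0$ and $\beta=\delta\Im\av n+O(\delta^2)$. At $\delta=m=0$,
\[
\av n=(1+i)B_1,\qquad\av{nc}=(1-i)B_2,\qquad\av{1/n}=(1-i)B_0 .
\]
By the implicit function theorem, the requirement that $A$ be real determines an analytic function $\vartheta(\delta,m)$ with $\vartheta(0,0)=-1$.

At $\delta=0$ we then have $A/\delta=1/(2\Re\av{nc})$ and $\beta/A=2\Im\av n\,\Re\av{nc}$. At $m=0$ these equal $1/(2B_2)$ and $2/(3\pi)$, and
\[
\partial_m(\beta/A)=B_1^2-B_0B_2\ne0 .
\]
So $(\delta,m)\mapsto(A,\beta/A)$ is a local diffeomorphism taking $(0,0)$ to $(0,2/(3\pi))$. For small $\delta>0$ the resulting state satisfies Assumption~\ref{A1}.

\subsection{The characteristic function}

Set $\lambda=\delta W_0\Lambda$. We transform $I-\cM$ in three steps.

First, $\ell(ia)$ has first component $0$ and second component $W_0$. By \eqref{sym}, replacing column 2 by $\cS_\lambda[ia]$ divides the determinant by $\lambda/W_0$. Second, subtract the new column from column 1. Since $\eta_1+ia=-\frac i2(1-a)^2$, column 1 becomes the first unit vector plus $\cS_\lambda[\frac i2(1-a)^2]$. Third, multiply rows 1 and 2 by $\delta W_0$, and divide column 1 by $\delta W_0$. If $\mathcal E$ denotes the determinant of the resulting matrix, then
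\begin{equation}\label{DE}
D(\delta W_0\Lambda)=\Lambda\,\mathcal E(\Lambda)/W_0 .
\end{equation}

Let $(\delta,m)\to(0,0)$. All entries converge. Columns 1, 4 and 6 tend to the corresponding unit vectors, because $1-a=O(\delta)$. For $\Lambda>0$ and $n=\sqrt c$, define real functions $R_j,I_j$ by
\[
R_j+iI_j=\av{\frac{c^j}{\Lambda-in}},
\]
and continue them analytically in $\Lambda$. Rows and columns 2, 3, 5 then give
\[
\mathcal E\to\det\begin{pmatrix}R_0&R_1\\[2pt]-\dfrac{I_1}{2B_2}&1-\dfrac{I_2}{2B_2}\end{pmatrix}\cdot\Bigl(1-\frac{I_0-I_2}{2B_2}\Bigr).
\]
The identity $(\Lambda^2+c)/(\Lambda-in)=\Lambda+in$ yields $R_1=\Lambda-B_1-\Lambda^2R_0$ and $I_2=B_2-\Lambda^2I_1$. So the limit equals $E_1E_2/(2B_2)$, where
\begin{gather*}
E_1=B_2R_0+(\Lambda-B_1)I_1,\qquad E_2=1-\frac1{2B_2}\int_0^1\frac{(1-c^2)\sqrt c}{\Lambda^2+c}\,d\varpi,\\
R_0=\int_0^1\Bigl(\frac\Lambda{\Lambda^2+c}+\frac1{\Lambda+\sqrt c}\Bigr)d\varpi,\qquad I_1=\int_0^1\frac{c^{3/2}}{\Lambda^2+c}\,d\varpi .
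\end{gather*}
The last three formulas are obtained for $\Re\Lambda>0$ by moving $\Gamma$ back to $\T$.

\begin{lemma}\label{zeros}
The only zero of $E_1E_2$ in $\{\Re\Lambda\ge0\}\setminus\{\pm i\}$ is a simple zero at $0$. As a function of $(\Lambda-i)^{1/2}$, the product has a simple pole at $\Lambda=i$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{example}]
The convergence of $\mathcal E$ is uniform near each point of $\{\Re\Lambda\ge0\}\setminus\{\pm i\}$. The function $\Lambda\mathcal E$ converges uniformly near $\infty$, as one sees by multiplying column 2 by $\Lambda$, and its limit equals $1$ at $\infty$.

Near $\Lambda=i$, use the variable $\mu=(\Lambda-in(0))^{1/2}$. By Lemma~\ref{thr}, the entries converge on a small circle $|\mu|=\text{const}$. By \eqref{DE}, $\mu\mathcal E$ is holomorphic inside this circle, so it converges there too. The point $-i$ is symmetric.

Lemma~\ref{zeros} and Hurwitz's theorem now apply for small $(\delta,m)$. They show that $\mathcal E$ has a pole at $\mu=0$, exactly one zero in a small disc about $\Lambda=0$, and no other zeros in the closed right half-plane. Since $D$ vanishes at least to second order at $0$, this zero is $\Lambda=0$. Thus Assumption~\ref{A2} holds.
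\end{proof}

\subsection{Proof of Lemma~\ref{zeros}}

By conjugation it suffices to consider the boundary points $\Lambda=ir$ with $r\ge0$. For $0<r<1$, the Sokhotski--Plemelj formula gives
\begin{equation}\label{SP}
\Re\int_0^1\frac{\Lambda\,\Phi(c)}{\Lambda^2+c}\,d\varpi\;\longrightarrow\;\frac{r\,\Phi(r^2)}{\sqrt{1-r^4}}\qquad\text{as }\Lambda\to ir .
\end{equation}
Since $B_0-B_2=2B_2$,
\[
\frac{E_2}\Lambda=\frac1{2B_2}\int_0^1\frac\Lambda{\Lambda^2+c}\,\frac{1-c^2}{\sqrt c}\,d\varpi .
\]
This has positive real part for $\Re\Lambda>0$. By \eqref{SP} and continuity, its real part at $ir$ is $\sqrt{1-r^4}/(2B_2)>0$ for $0\le r<1$. For $r\ge1$ we have $1<E_2(ir)<\infty$. So the only zero of $E_2$ is a simple zero at $0$.

We claim that $\Re E_1>0$. If $r>1$, then $\Re R_0>0$ and $I_1<0$ at $ir$, so $\Re E_1(ir)>0$. Let $0<r<1$. Using $1-c^2\ge1-c$, we get
\[
\int_0^1\frac{\sqrt c\,d\varpi}{r^2+c}\ge B_0-r^2\int_0^1\frac{dc}{\pi\sqrt{c(1-c)}\,(r^2+c)}=B_0-\frac r{\sqrt{1+r^2}} .
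\]
With \eqref{SP}, this gives $\Re R_0\ge B_0$. Also $\Re(\Lambda I_1)\ge r^4$, by \eqref{SP}.

Next let $\Phi(c)=c/\sqrt{1+c}$. The principal value of $1/(c-r^2)$ for the arcsine law is zero, so
\[
\Re I_1=B_1+r^2\int_0^1\frac{\Phi(c)-\Phi(r^2)}{c-r^2}\,\frac{dc}{\pi\sqrt{c(1-c)}}\le B_1+B_0r^2 .
\]
The inequality holds because $\Phi$ is concave and $\Phi(0)=0$, so that the difference quotient is at most $\Phi(c)/c$. Therefore, by \eqref{num},
\[
\Re E_1(ir)\ge B_0B_2-B_1^2-\frac{r^2}\pi+r^4\ge B_0B_2-B_1^2-\frac1{4\pi^2}>0 .
\]
This bound extends to $r=0$ by continuity. The function $E_1$ vanishes at $\infty$ and is $O(|\Lambda\mp i|^{-1/2})$ at $\pm i$. The Phragm\'en--Lindel\"of principle now gives $\Re E_1>0$ in the right half-plane.

Finally, by Lemma~\ref{thr}, the polar parts of $R_0$ and $I_1$ at $\Lambda=i$ are $c_*/(2\mu)$ and $c_*/(2i\mu)$. So the polar part of $E_1$ is $c_*(B_2+1+iB_1)/(2\mu)\ne0$. Since $E_2(i)$ is finite and nonzero, the product has a simple pole.\qed

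\end{document}
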